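\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\csch}{csch}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Morawetz inequality for water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local energy decay estimate of Alazard, Ifrim and
Tataru for two dimensional gravity water waves, globally in time and uniformly
in the depth. The proof uses a bilinear multiplier and Cauchy's formula in
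Eulerian coordinates. It yields the estimate on every vertical line, under a
weaker smallness assumption.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proof of the Morawetz inequality
for gravity water waves, which is due to Alazard, Ifrim and Tataru \cite{AIT}.
A perfect fluid in irrotational motion, with velocity potential $\phi$, fills
the region
\[
\Omega(t)=\{(x,y)\in\R^2 : -h<y<\eta(t,x)\}.
\]
Up to a factor of two, its energy per unit horizontal length is
\[
e(t,x)=g\,\eta^2(t,x)+\int_{-h}^{\eta(t,x)}|\nabla\phi(t,x,y)|^2\,dy,
\]
where $g>0$ is the gravity. The theorem of \cite{AIT} bounds the integral of
$e$ over a unit window and an arbitrarily long time interval by a norm at the
level of the momentum. The only quantitative assumption is that the solution
stays small in a scale invariant norm.

\smallbreak

Our argument has three ingredients. $i)$ We shrink the window to a point. The
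estimate then becomes scale invariant, and we can take $g=h=1$. $ii)$ We use a
multiplier which is exactly bilinear in the surface unknowns, so that no
boundary value problem in the moving domain has to be differentiated in time.
$iii)$ We compare the kernels of the flat strip with their values along the
free surface. The difference is bounded pointwise by the elevation $\eta$
itself, whose local energy is one of the quantities being estimated.

\subsection{Morawetz estimates}
Local energy decay estimates based on the momentum go back to Morawetz
\cite{Morawetz}. For linear dispersive equations on the line, their sharp form
is the $L^\infty_xL^2_t$ bound of Kenig, Ponce and Vega \cite{KPV}. For water
waves, the local conservation laws were studied by Benjamin and Olver
\cite{BO}. Related multiplier identities appear in Alazard's work on
observability \cite{Alazard}, and in the virial theorems of Alazard and Zuily
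\cite{AZ}.

The closest work to ours is \cite{AIT}; its section numbers below are those of
the arXiv version. The proof there transfers the local energy norms to
holomorphic coordinates and estimates the errors by multilinear
Littlewood--Paley analysis. One error term is unbounded, and is removed by a
nonlinear normal form correction. The effect of the bottom is handled through
the positivity of a kernel, which in the arXiv version is partly checked by
computer. The sequel \cite{AIT2} adds surface tension and reuses the low
frequency analysis of \cite{AIT}.

We keep the overall scheme of \cite{AIT}: two momentum densities are combined
with nearly equal weights, and the contribution of the bottom is absorbed after
taking a supremum over translates, thanks to a strictly positive kernel of mass
$\frac12$. We also borrow from \cite{AIT} the use of a time independent
frequency envelope, a device due to Tao \cite{Tao}. Cauchy integrals are a
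classical tool for water waves, see for instance \cite{Wu}. Our proof needs no
holomorphic coordinates, paraproducts, normal forms or numerics, and it uses no
result from \cite{AIT}.

\subsection{The water wave equations}
The potential $\phi$ is harmonic in $\Omega(t)$, with $\phi_y=0$ on the bottom.
Let $\psi=\phi|_{y=\eta}$ and $G(\eta)\psi=(\phi_y-\eta_x\phi_x)|_{y=\eta}$. In
Zakharov's formulation \cite{Zakharov} the equations are
\begin{equation}\label{ww}
\eta_t=G(\eta)\psi,\qquad \psi_t+g\eta+N=0,\qquad
N:=\frac12\psi_x^2-\frac12\,\frac{(\eta_t+\eta_x\psi_x)^2}{1+\eta_x^2}.
\end{equation}
We identify $(x,y)$ with $x+iy$, and write
\[
f=\phi_x-i\phi_y,\qquad U=f|_{y=\eta}
\]
for the complex velocity and its trace. The function $f$ is holomorphic in
$\Omega(t)$ and real on the bottom.

We work with solutions $(\eta,\psi)\in C^0([0,T];H^s\times H^s)$, $s>5/2$. The
smallness assumptions below imply $\eta\ge -h/2$. By standard elliptic theory
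(see \cite[Chapters 2 and 3]{Lannes}), $f(t,\cdot)$ is then continuous on
$\overline{\Omega(t)}$ and tends to $0$ as $|x|\to\infty$, and
$G(\eta)\psi\in C^0([0,T];H^{s-1})$. Hence $\eta,\psi\in C^1([0,T];H^{s-1})$.
These facts serve only to justify the computations.

\subsection{Function spaces}
Let $\|v\|_{H^\sigma_h}=\|(h^{-2}-\partial_x^2)^{\sigma/2}v\|_{L^2}$, and let
$1=\sum_\lambda P_\lambda$, $\lambda\in\{h^{-1},2h^{-1},4h^{-1},\dots\}$, be a
Littlewood--Paley decomposition whose first block contains all frequencies
$\lesssim h^{-1}$. Up to equivalence, uniformly in $g$ and $h$, the momentum
norm and the control norm of \cite{AIT} are\footnote{The power of $g$ in the
$X$ norm is the one which makes it invariant under the time scaling, as
stipulated in \cite{AIT}.}
\begin{align*}
\|(\eta,\psi)\|_{E^{\frac14}}^2&=g^{\frac12}\|\eta\|_{H^{1/4}_h}^2
+g^{-\frac12}\|\psi_x\|_{H^{-1/4}_h}^2,\\
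\|(\eta,\psi)\|_{X}&=\sum_\lambda\Big(\|P_\lambda\eta\|_{L^\infty_tH^{3/2}_h}
+g^{-\frac12}\|P_\lambda U\|_{L^\infty_tH^1_h}\Big).
\end{align*}
For a fixed nonnegative, compactly supported bump function $\chi$, the local
energy norm is
\[
\|(\eta,\psi)\|_{LE}^2=\sup_{x_0\in\R}\int_0^T\!\!\int_\R\chi(x-x_0)\,e(t,x)\,dxdt .
\]
We will only need the weaker control norm
\begin{equation}\label{Xinf}
\|(\eta,\psi)\|_{X_\infty}=\sum_\lambda c_\lambda,\qquad
c_\lambda:=\lambda\|P_\lambda\eta\|_{L^\infty_{t,x}}
+g^{-\frac12}\lambda^{\frac12}\|P_\lambda U\|_{L^\infty_{t,x}} .
\end{equation}
Indeed, Bernstein's inequality
$\|P_\lambda v\|_{L^\infty}\lesssim\lambda^{1/2}\|P_\lambda v\|_{L^2}$ gives
\begin{equation}\label{XX}
\|(\eta,\psi)\|_{X_\infty}\lesssim\|(\eta,\psi)\|_X .
\end{equation}

\subsection{Main result}
The theorem to be proved is the following.

\begin{theorem}[Alazard--Ifrim--Tataru]\label{t:AIT}
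Let $s>5/2$. There are constants $\epsilon_0,C_0>0$ such that, whenever
$T,g\in(0,\infty)$ and $h\in[1,\infty)$, every solution
$(\eta,\psi)\in C^0([0,T];H^s\times H^s)$ of \eqref{ww} with
$\|(\eta,\psi)\|_X\le\epsilon_0$ satisfies
\[
\|(\eta,\psi)\|_{LE}^2\le C_0\Big(\|(\eta,\psi)(0)\|_{E^{\frac14}}^2
+\|(\eta,\psi)(T)\|_{E^{\frac14}}^2\Big).
\]
\end{theorem}

We obtain it from a stronger statement.

\begin{theorem}[Energy decay on vertical lines]\label{t:main}
There are universal constants $\epsilon_1,C_1>0$ such that, whenever $s>5/2$
and $T,g,h\in(0,\infty)$, every solution
$(\eta,\psi)\in C^0([0,T];H^s\times H^s)$ of \eqref{ww} with
$\|(\eta,\psi)\|_{X_\infty}\le\epsilon_1$ satisfies
\begin{equation}\label{main}
\sup_{x_0\in\R}\int_0^Te(t,x_0)\,dt\le C_1\mE,\qquad
\mE:=\sum_{t\in\{0,T\}}\|\eta(t)\|_{H^{1/4}_h}\|\psi_x(t)\|_{H^{-1/4}_h}.
\end{equation}
\end{theorem}

Theorem~\ref{t:AIT} follows, with $C_0=C_1\|\chi\|_{L^1}$, from \eqref{XX}, the
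inequality $\|\eta\|_{H^{1/4}_h}\|\psi_x\|_{H^{-1/4}_h}\le
\|(\eta,\psi)\|^2_{E^{1/4}}$, and integration against $\chi$.

\begin{remark}[Scaling]\label{r:scaling}
The substitution
\[
\eta(t,x)=h\,\tilde\eta\big(t\sqrt{g/h},\,x/h\big),\qquad
\psi(t,x)=h\sqrt{gh}\;\tilde\psi\big(t\sqrt{g/h},\,x/h\big)
\]
produces a solution $(\tilde\eta,\tilde\psi)$ with unit gravity and unit depth.
It preserves the $X_\infty$ norm, and each side of \eqref{main} equals
$g^{1/2}h^{5/2}$ times its counterpart for $(\tilde\eta,\tilde\psi)$. Thus the
uniformity in $g$ and $h$ is automatic.
\end{remark}

\emph{From now on $g=h=1$}, so that $H^\sigma_h=H^\sigma$. We write
$\epsilon=\|(\eta,\psi)\|_{X_\infty}$ and assume that $\epsilon$ is small. All
implicit constants are universal. Summing the dyadic pieces of $\eta$ gives
\begin{equation}\label{slope}
|\eta|+|\eta_x|\lesssim\epsilon .
\end{equation}

\subsection{Plan of the paper}
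Section~\ref{s:momentum} computes the flux of momentum through a vertical line.
This flux contains the vertical velocity with the wrong sign, and in
Section~\ref{s:strip} we introduce a bilinear form which corrects this. In
Section~\ref{s:proof} we combine the two and prove Theorem~\ref{t:main},
subject to two error estimates. These are established in
Section~\ref{s:errors}.

\section{Conservation of momentum}\label{s:momentum}

We parametrize the free surface by $z(x)=x+i\eta(t,x)$, so that
$z'=1+i\eta_x$. Then
\begin{equation}\label{traces}
Uz'=\psi_x-i\eta_t,\qquad U^2z'=2N-2i(\psi_x\eta_t+N\eta_x).
\end{equation}
The first relation is the chain rule together with the equation for $\eta$. The
second follows by expanding $(\psi_x-i\eta_t)^2/(1+i\eta_x)$.

Let
\[
I(t)=\int_0^\infty\eta\psi_x\,dx,\qquad \eta_0(t)=\eta(t,0).
\]
The next identity is the classical conservation law for the density
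$\eta\psi_x$; compare \cite[Lemma 2.3]{AIT}.

\begin{lemma}\label{l:I}
We have
\[
\frac{dI}{dt}=\frac12\eta_0^2+\eta_0N(t,0)
+\frac12\int_{-1}^{\eta_0}(\phi_x^2-\phi_y^2)(t,0,y)\,dy .
\]
\end{lemma}

\begin{proof}
By \eqref{ww} and an integration by parts,
\[
\frac{dI}{dt}=\int_0^\infty\big(\eta_t\psi_x-\eta(\eta+N)_x\big)\,dx
=\frac12\eta_0^2+\eta_0N(t,0)+\int_0^\infty(\psi_x\eta_t+N\eta_x)\,dx .
\]
By \eqref{traces}, the last integral is $-\frac12\Im\int_0^\infty U^2z'\,dx$.
Apply Cauchy's theorem to $f^2$ in $\Omega(t)\cap\{0<x<L\}$, take imaginary
parts, and let $L\to\infty$. The bottom does not contribute, since $f$ is real
there. Hence
\[
\Im\int_0^\infty U^2z'\,dx=-\int_{-1}^{\eta_0}\Re f^2(iy)\,dy ,
\]
and $\Re f^2=\phi_x^2-\phi_y^2$.
\end{proof}

\section{Harmonic functions in the flat strip}\label{s:strip}

\subsection{The kernels}
For a depth $\beta\in(0,1)$ we set
\[
a_\beta(x)=\frac{\sin\pi\beta}{2(\cosh\pi x-\cos\pi\beta)},\qquad
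b_\beta(x)=\frac{\cos\frac{\pi\beta}2\,\sinh\frac{\pi x}2}{\cosh\pi x-\cos\pi\beta},
\]
and, for a function $v$ on $\R$,
\[
A_\beta v=\int_\R a_\beta v\,dx,\qquad
B_\beta v=\int_\R b_\beta'v\,dx=-\int_\R b_\beta v_x\,dx .
\]
The function $a_\beta$ is the Poisson kernel of the strip $\{-1<y<0\}$. It is
positive, and its Fourier transform is given by the classical formula
\begin{equation}\label{ahat}
\widehat{a_\beta}(\xi)=\frac{\sinh((1-\beta)\xi)}{\sinh\xi}.
\end{equation}
In particular it has mass $1-\beta$. We also introduce
\[
d_\beta(x)=a_{1-\beta/2}(x/2)
=\frac{\sin\frac{\pi\beta}2}{2(\cosh\frac{\pi x}2+\cos\frac{\pi\beta}2)},\qquad
k_\beta=\partial_\beta d_\beta .
\]
The numerator of $d_\beta$ increases with $\beta$ and its denominator
decreases, so $k_\beta>0$. By \eqref{ahat},
$\widehat{d_\beta}=2\sinh(\beta\xi)/\sinh2\xi$. Hence $d_\beta$ has mass
$\beta$, and $k_\beta$ has mass $1$.

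Using $\cosh\pi x-\cos\pi\beta=2(\cosh^2\frac{\pi x}2-\cos^2\frac{\pi\beta}2)$,
one checks that
\[
b_\beta-i(a_\beta+d_\beta)=\tfrac12\csch\tfrac{\pi(x+i\beta)}2 .
\]
The Cauchy--Riemann equations in the variable $x+i\beta$ therefore give
\begin{equation}\label{CR}
b_\beta'=-\partial_\beta a_\beta-k_\beta .
\end{equation}
Since $\widehat{a_\beta}+\widehat{d_\beta}=\cosh((1-\beta)\xi)/\cosh\xi$, it
follows that
\begin{equation}\label{bhat}
\widehat{b_\beta'}(\xi)=\frac{\xi\sinh((1-\beta)\xi)}{\cosh\xi}.
\end{equation}
Thus $A_\beta v$ is the value at $(0,-\beta)$ of the harmonic extension of $v$
with Dirichlet condition on the bottom, while $B_\beta v$ is the vertical
derivative at that point of the extension with Neumann condition.

\subsection{The second functional}
We define
\[
J(t)=\int_0^1A_\beta\eta\;B_\beta\psi\,d\beta .
\]
For comparison, the two densities of \cite{AIT}, integrated over $x>0$, differ
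by $\int\theta\phi_y\,dy$ at $x=0$, where $\theta$ is the harmonic extension of
$\eta$ to the moving domain. The functional $J$ is the quadratic part of this
expression. We use it as it stands for the nonlinear equations.

\begin{lemma}\label{l:fixed}
For $u,v\in H^1(\R)$ we have
\[
\Big|\int_0^\infty uv_x\,dx\Big|+\int_0^1|A_\beta u|\,|B_\beta v|\,d\beta
\lesssim\|u\|_{H^{1/4}}\|v_x\|_{H^{-1/4}} .
\]
\end{lemma}

\begin{proof}
The first term is bounded by duality, because multiplication by the indicator
function of a half-line is bounded on $H^\sigma(\R)$ for $0\le\sigma<\frac12$,
see \cite{Strichartz}. For the second, \eqref{ahat} and \eqref{bhat} give
$|\widehat{a_\beta}|\le e^{-\beta|\xi|}$ and
$|\widehat{b_\beta'}|\le|\xi|e^{-\beta|\xi|}$. Integrating in $\beta$, we bound
it by a constant times
\[
\iint\frac{|\hat u(\xi)|\,|\widehat{v_x}(\xi')|}{\langle\xi\rangle+\langle\xi'\rangle}\,d\xi d\xi' .
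\]
It remains to note that the kernel
$\langle\xi\rangle^{-1/4}\langle\xi'\rangle^{1/4}/(\langle\xi\rangle+\langle\xi'\rangle)$
is bounded on $L^2$. This is Schur's test with the weight
$\langle\xi\rangle^{-1/2}$, since
$\int\langle\xi'\rangle^{-\nu}(\langle\xi\rangle+\langle\xi'\rangle)^{-1}d\xi'
\lesssim\langle\xi\rangle^{-\nu}$ for $\nu=\frac14$ and $\nu=\frac34$.
\end{proof}

In particular $J$ is a bounded bilinear function of $(\eta,\psi)\in H^1\times H^1$.
So it is of class $C^1$ in time, and \eqref{ww} gives
\begin{equation}\label{dJ}
\frac{dJ}{dt}=\int_0^1\big(A_\beta\eta_t\,B_\beta\psi-A_\beta\eta\,B_\beta\eta
-A_\beta\eta\,B_\beta N\big)\,d\beta .
\end{equation}

\subsection{The potential energy term}
The middle term in \eqref{dJ} is the same as for the linearized equations. We
estimate it in terms of
\[
M:=\sup_{x\in\R}\|\eta(\cdot,x)\|_{L^2(0,T)},
\]
which is finite by \eqref{slope}.

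\begin{lemma}\label{l:potential}
There is a universal constant $\gamma\in[0,\frac12)$ such that
\[
\int_0^T\!\!\int_0^1A_\beta\eta\,B_\beta\eta\,d\beta dt
\le\frac12\|\eta_0\|_{L^2_t}^2+\gamma M^2 .
\]
\end{lemma}

\begin{proof}
Put $\tilde a_\beta=a_\beta/(1-\beta)$. The quantity $A_\beta\eta$ tends to
$\eta_0$ as $\beta\to0$ and to $0$ as $\beta\to1$. Therefore \eqref{CR} yields
\[
\int_0^1A_\beta\eta\,B_\beta\eta\,d\beta=\frac12\eta_0^2
-\int_0^1(1-\beta)\Big(\int\tilde a_\beta\eta\,dx\Big)\Big(\int k_\beta\eta\,dx\Big)d\beta .
\]
We apply the inequality $-pq\le\frac14(p-q)^2$, integrate in time, and use
Minkowski's inequality in the form
$\|\int(\tilde a_\beta-k_\beta)\eta\,dx\|_{L^2_t}\le\|\tilde a_\beta-k_\beta\|_{L^1}M$.
This gives the stated bound with
\[
\gamma=\frac14\int_0^1(1-\beta)\,\|\tilde a_\beta-k_\beta\|_{L^1}^2\,d\beta .
\]
Both $\tilde a_\beta$ and $k_\beta$ are strictly positive and have mass one.
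Hence $\|\tilde a_\beta-k_\beta\|_{L^1}<2$ for every $\beta$, and
$\gamma<\int_0^1(1-\beta)\,d\beta=\frac12$.
\end{proof}

\section{Local energy decay for gravity waves}\label{s:proof}

We parametrize the vertical segment below the point $i\eta_0$ by
\[
p_\beta=i(\eta_0-\beta H),\qquad 0\le\beta\le1,\qquad H:=1+\eta_0=1+O(\epsilon),
\]
and we set
\[
w(t,\beta)=f(t,p_\beta),\qquad V=\|w\|_{L^2((0,T)\times(0,1))}.
\]
The function $w$ is bounded (see Lemma~\ref{l:w}), so $V$ is finite. Moreover
\begin{equation}\label{eV}
\int_0^Te(t,0)\,dt\approx\|\eta_0\|_{L^2_t}^2+V^2 .
\end{equation}

For the linearized equations, both $A_\beta\eta_t$ and $B_\beta\psi$ equal the
vertical velocity at depth $\beta$, which here is $-\Im w$. The nonlinear part
of the proof consists of the following two bounds.

\begin{proposition}\label{p:errors}
If $\epsilon$ is small enough, then
\begin{align}
\|A_\beta\eta_t+\Im w\|_{L^2_{t,\beta}}+\|B_\beta\psi+\Im w\|_{L^2_{t,\beta}}
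&\lesssim\epsilon(M+V),\label{err1}\\
\|N(\cdot,0)\|_{L^2_t}+\int_0^1\|B_\beta N\|_{L^2_t}\,d\beta
&\lesssim\epsilon(M+V).\label{err2}
\end{align}
\end{proposition}

We prove this in the next section, and first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Integrate Lemma~\ref{l:I} in time. Using \eqref{err2} and $H=1+O(\epsilon)$, we
get
\[
I\Big|_0^T\ge\frac12\|\eta_0\|_{L^2_t}^2+\frac12\|\Re w\|_{L^2_{t,\beta}}^2
-\frac12\|\Im w\|_{L^2_{t,\beta}}^2-C\epsilon(M^2+V^2).
\]
Next integrate \eqref{dJ} in time. We use \eqref{err1} for its first term,
Lemma~\ref{l:potential} for the second, and \eqref{err2} together with
$\|A_\beta\eta\|_{L^2_t}\le M$ for the third. This gives
\[
J\Big|_0^T\ge\|\Im w\|_{L^2_{t,\beta}}^2-\frac12\|\eta_0\|_{L^2_t}^2-\gamma M^2
-C\epsilon(M^2+V^2).
\]
Since $\gamma<\frac12$, we can fix $\kappa\in(\frac12,1)$ so close to $\frac12$
that
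\begin{equation}\label{kappa}
\kappa\gamma<\frac{1-\kappa}2 .
\end{equation}
By Lemma~\ref{l:fixed}, $(I+\kappa J)|_0^T\lesssim\mE$. Consequently
\[
\frac{1-\kappa}2\|\eta_0\|_{L^2_t}^2+\Big(\kappa-\frac12\Big)V^2
\le C\mE+\kappa\gamma M^2+C\epsilon(M^2+V^2).
\]
For small $\epsilon$ the term $C\epsilon V^2$ is absorbed on the left, leaving
\begin{equation}\label{last}
\frac{1-\kappa}2\|\eta_0\|_{L^2_t}^2+\frac12\Big(\kappa-\frac12\Big)V^2
\le C\mE+(\kappa\gamma+C\epsilon)M^2 .
\end{equation}
The quantities $\epsilon$, $\mE$ and $M$ do not change under horizontal
translations, so \eqref{last} holds on every vertical line $x=x_0$. Dropping
$V^2$ and taking the supremum over $x_0$, we find
\[
\frac{1-\kappa}2M^2\le C\mE+(\kappa\gamma+C\epsilon)M^2 .
\]
By \eqref{kappa}, this implies $M^2\lesssim\mE$ when $\epsilon$ is small. Then
\eqref{last} gives $V^2\lesssim\mE$ on every line, and \eqref{main} follows
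from \eqref{eV}.
\end{proof}

\section{The error estimates}\label{s:errors}

This section contains the proof of Proposition~\ref{p:errors}. The three lemmas
in it are fixed time statements, and in them we omit the variable $t$. Given
$x\in\R$ and $\beta\in(0,1)$, we always write
\[
r=|x|+\beta .
\]

\subsection{The control envelope}
With $c_\lambda$ as in \eqref{Xinf}, define the time independent function
\[
c(\ell)=\sum_\lambda c_\lambda\min\{\lambda\ell,(\lambda\ell)^{-1}\}^{\frac14},
\qquad \ell>0 .
\]
It satisfies
\begin{equation}\label{c1}
c(\ell)\le\epsilon,\qquad\int_0^\infty c(\ell)\,\frac{d\ell}\ell=8\epsilon,\qquad
\int_0^\infty c(\ell)^2\,\frac{d\ell}\ell\le8\epsilon^2 .
\end{equation}
Furthermore $\ell^{1/4}c(\ell)$ is nondecreasing and $\ell^{-1/4}c(\ell)$ is
nonincreasing. The last property gives $c(r)\le c(\beta)(r/\beta)^{1/4}$, and so
\begin{equation}\label{c2}
\int_\R c(r)\,r^{-\frac32}\,dx\lesssim c(\beta)\beta^{-\frac12},\qquad
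\int_\R c(r)^2\,r^{-2}\,dx\lesssim c(\beta)^2\beta^{-1}.
\end{equation}

\subsection{Bounds for the velocity}

\begin{lemma}\label{l:w}
We have $|w|\lesssim\epsilon$, and
\begin{align}
|f'(p_\beta)|&\lesssim c(\beta)\beta^{-\frac12},\label{w1}\\
|U(x)-w(\beta)|&\lesssim c(r)\,r^{\frac12},\label{w2}\\
\sup_{0\le\beta\le1}|w(\beta)|^2&\lesssim\epsilon\|w\|_{L^2(0,1)}.\label{w3}
\end{align}
\end{lemma}

\begin{proof}
Summing the dyadic pieces of $U$ gives $|U|\le c(1)\le c(\beta)\beta^{-1/2}$ and
\begin{equation}\label{Umod}
|U(x)-U(0)|\lesssim\sum_\lambda c_\lambda\lambda^{-\frac12}\min\{1,\lambda|x|\}
\le c(|x|)|x|^{\frac12}\le c(r)\,r^{\frac12}.
\end{equation}
Since $f$ is real on the bottom, it extends by reflection to a bounded
holomorphic function in $\{-2-\eta<y<\eta\}$. Apply Cauchy's formula in this
domain to the derivative of $f-U(0)$ at $p_\beta$. By \eqref{slope}, the
boundary point with abscissa $x$ is at distance $\gtrsim r$ from $p_\beta$ on
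the upper boundary, and at distance $\gtrsim1+|x|$ on the lower one, where $f$
takes the value $\overline{U(x)}$. Hence
\[
|f'(p_\beta)|\lesssim\int_\R\frac{|U(x)-U(0)|}{r^2}\,dx+\|U\|_{L^\infty},
\]
and \eqref{w1} follows from \eqref{Umod} and \eqref{c2}.

Now $w(0)=U(0)$ and $|w'(\beta)|=H|f'(p_\beta)|$. Integrating \eqref{w1} and
using the monotonicity of $\ell^{1/4}c(\ell)$, we get
$|w(\beta)-U(0)|\lesssim c(\beta)\beta^{1/2}\le c(r)r^{1/2}$. With \eqref{Umod}
this proves \eqref{w2}.

Integrating \eqref{w1} also shows that, for some $L\lesssim\epsilon$,
\[
m:=\sup|w|\le L,\qquad|w(\beta)-w(\beta')|\le L|\beta-\beta'|^{\frac12}.
\]
If $m>0$, then $|w|\ge m/2$ on a subinterval of $[0,1]$ of length $(m/2L)^2$.
Thus $m^2\le4L\|w\|_{L^2}$, which is \eqref{w3}.
\end{proof}

\subsection{Bounds for the kernels}
Let $K$ denote either $a_\beta$ or $ib_\beta$, continued to the complex plane
by
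\begin{align*}
a_\beta(\zeta)&=\tfrac i4\Big(\coth\tfrac{\pi(\zeta+i\beta)}2-\coth\tfrac{\pi(\zeta-i\beta)}2\Big),\\
ib_\beta(\zeta)&=\tfrac i4\Big(\csch\tfrac{\pi(\zeta+i\beta)}2+\csch\tfrac{\pi(\zeta-i\beta)}2\Big).
\end{align*}
In both cases $K$ has simple poles at $\pm i\beta+2i\Z$, and its residue at
$-i\beta$ is $i/2\pi$. Replacing $x$ by $x-i$ in the original formulas for
$a_\beta$ and $b_\beta$ shows that $K$ is real on the line $\Im\zeta=-1$.
Finally,
\begin{equation}\label{K}
|K^{(j)}(\zeta)|\lesssim e^{-|x|}\,r^{-1-j}\qquad
\text{if }|\zeta-x|\le\frac{|x|}{10},\quad j=0,1,2 .
\end{equation}
For $|x|\le1$ this holds because all the poles are at distance $\gtrsim r$ from
$\zeta$. For $|x|\ge1$ it holds because $K$ and its derivatives are
$O(e^{-\pi|\Re\zeta|/2})$, and $\frac9{10}\cdot\frac\pi2>1$.

\begin{lemma}\label{l:slope}
We have
\[
\Big|\int_\R K\eta_x\,dx\Big|\lesssim\epsilon,\qquad
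\Big|\int_\R K'\eta_x\,dx\Big|\lesssim\frac{c(\beta)}\beta .
\]
\end{lemma}

\begin{proof}
Let $v=P_\lambda\eta$, so that $|v^{(j)}|\lesssim\lambda^{j-1}c_\lambda$ for
$j=0,1,2$. For $K=a_\beta$ the first bound follows from \eqref{slope}. For
$K=ib_\beta$ we note that $b_\beta'$ is even and has mean zero. Hence, by
\eqref{K},
\[
\Big|\int b_\beta v'\,dx\Big|
=\frac12\Big|\int b_\beta'(x)\big(v(x)+v(-x)-2v(0)\big)\,dx\Big|
\lesssim c_\lambda\int\frac{\min\{\lambda x^2,\lambda^{-1}\}}{x^2}\,dx
\lesssim c_\lambda ,
\]
and we sum over $\lambda$.

For the second bound we write the integral in two ways,
\[
\int K'v'\,dx=-\int K''v\,dx=\int K'(x)\big(v'(x)-v'(0)\big)\,dx .
\]
By \eqref{K}, the middle expression is
$O(c_\lambda\beta^{-1}(\lambda\beta)^{-1})$. The last one is
$O(c_\lambda\beta^{-1}(\lambda\beta)^{1/4})$, since
$|v'(x)-v'(0)|\lesssim c_\lambda(\lambda|x|)^{1/4}$. We use the former when
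$\lambda\beta\ge1$ and the latter otherwise, and sum over $\lambda$.
\end{proof}

\subsection{Cauchy's formula on the free surface}
The affine map $Z\mapsto(Z-i\eta_0)/H$ sends the bottom to itself, the point
$p_\beta$ to $-i\beta$, and the free surface to the curve
\[
\zeta(x)=\frac{z(x)-i\eta_0}H=x+\frac{-x\eta_0+i(\eta(x)-\eta_0)}H .
\]
For $j=0,1$ we define
\[
E_j(x)=K^{(j)}(x)-H^{-1-j}K^{(j)}(\zeta(x)),\qquad\rho(x)=|\eta(x)|+|\eta_0| .
\]

\begin{lemma}\label{l:cauchy}
The following identities hold:
\begin{align}
\Im\int_\R K\,Uz'\,dx&=\Im w+\Im\int_\R E_0\,Uz'\,dx,\label{C0}\\
\Im\int_\R K'\,U^2z'\,dx&=-2\Im\big(wf'(p_\beta)\big)+\Im\int_\R E_1\,U^2z'\,dx.\label{C1}
\end{align}
In addition, for $j=0,1$,
\begin{equation}\label{E}
|E_j|\lesssim r^{-1-j},\qquad|E_j|\lesssim\rho\,r^{-2-j},\qquad
\int_\R E_jz'\,dx=i\int_\R K^{(j)}\eta_x\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The function $\tilde K(Z)=H^{-1}K((Z-i\eta_0)/H)$ is real on the bottom and
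decays exponentially as $|\Re Z|\to\infty$. Its only pole in $\overline\Omega$
is $p_\beta$, with residue $i/2\pi$. Orient the top and the bottom from left to
right. The residue theorem gives
\[
\Big(\int_{\rm top}-\int_{\rm bottom}\Big)\tilde Kf\,dZ=f(p_\beta),\qquad
\Big(\int_{\rm top}-\int_{\rm bottom}\Big)\tilde K'f^2\,dZ=-(f^2)'(p_\beta).
\]
The integrals over the bottom are real, and on the top
$\tilde K^{(j)}(z(x))=K^{(j)}(x)-E_j(x)$. Taking imaginary parts we obtain
\eqref{C0} and \eqref{C1}.

The formula for $\zeta(x)$ and \eqref{slope} show that
\[
|\zeta(x)-x|\lesssim\epsilon|x|,\qquad|\zeta(x)-x|\lesssim(1+|x|)\rho(x).
\]
By the first of these, \eqref{K} applies on the segment joining $x$ to
$\zeta(x)$. This proves the first bound in \eqref{E}. By the mean value
inequality it also gives
\[
|E_j(x)|\lesssim e^{-|x|}\big(|\eta_0|\,r^{-1-j}+(1+|x|)\rho(x)\,r^{-2-j}\big),
\]
which implies the second bound because $r\le1+|x|$.

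Lastly, since $z'=H\zeta'$,
\[
\int E_jz'\,dx=i\int K^{(j)}\eta_x\,dx+\int K^{(j)}\,dx
-H^{-j}\int K^{(j)}(\zeta)\,\zeta'\,dx .
\]
If $j=1$, the last two integrals vanish. If $j=0$, they cancel by Cauchy's
theorem, since the curve $\zeta$ can be deformed to the real axis along the
above segments, where \eqref{K} holds.
\end{proof}

\subsection{Proof of Proposition~\ref{p:errors}}
We restore the time variable. In each term below, at most one factor is
estimated in $L^2_t$, and the others are bounded by the time independent
envelope $c$. For $\rho$ we have
\begin{equation}\label{rho}
\|\rho(\cdot,x)\|_{L^2_t}\le2M\qquad\text{for all }x\in\R .
\end{equation}

\begin{proof}[Proof of \eqref{err1}]
By \eqref{traces}, the left side of \eqref{C0} equals $-A_\beta\eta_t$ when
$K=a_\beta$, and $-B_\beta\psi$ when $K=ib_\beta$. So it suffices to estimate
$\int E_0Uz'\,dx$. We write $U=(U-w)+w$, and use \eqref{E}, \eqref{w2} and
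Lemma~\ref{l:slope} to get
\[
\Big|\int E_0Uz'\,dx\Big|\lesssim\int\rho\,c(r)\,r^{-\frac32}\,dx+\epsilon|w| .
\]
By Minkowski's inequality, \eqref{rho} and \eqref{c2}, the $L^2_t$ norm of the
right side is
\[
\lesssim M\,c(\beta)\beta^{-\frac12}+\epsilon\|w(\cdot,\beta)\|_{L^2_t}.
\]
By \eqref{c1}, the $L^2(0,1)$ norm of this function of $\beta$ is
$\lesssim\epsilon(M+V)$.
\end{proof}

\begin{proof}[Proof of \eqref{err2}]
From \eqref{w3} we have
\begin{equation}\label{w4}
\|w(\cdot,\beta)^2\|_{L^2_t}\lesssim\epsilon V,\qquad0\le\beta\le1 .
\end{equation}
Since $|N(t,0)|\lesssim|w(t,0)|^2$ by \eqref{traces}, this bounds the first term
in \eqref{err2}.

For the second term take $K=ib_\beta$. By \eqref{traces}, the left side of
\eqref{C1} equals $2B_\beta N$. On its right side we expand
\[
U^2=2w(U-w)+(U-w)^2+w^2,
\]
and apply to these three terms the three statements in \eqref{E}, in this
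order. Together with \eqref{w1}, \eqref{w2}, \eqref{c2} and
Lemma~\ref{l:slope}, this gives
\[
|B_\beta N|\lesssim|w|\,c(\beta)\beta^{-\frac12}+\int\rho\,c(r)^2r^{-2}\,dx
+|w|^2\,\frac{c(\beta)}\beta .
\]
We take $L^2_t$ norms, using \eqref{rho}, \eqref{c2} and \eqref{w4}:
\[
\|B_\beta N\|_{L^2_t}\lesssim\|w(\cdot,\beta)\|_{L^2_t}\,c(\beta)\beta^{-\frac12}
+M\,\frac{c(\beta)^2}\beta+\epsilon V\,\frac{c(\beta)}\beta .
\]
By the Cauchy--Schwarz inequality and \eqref{c1}, the integral of the right side
over $(0,1)$ is $\lesssim\epsilon V+\epsilon^2M+\epsilon^2V$.
\end{proof}

This establishes Proposition~\ref{p:errors}, and with it
Theorems~\ref{t:main} and~\ref{t:AIT}.

\end{document}
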